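\documentclass[11pt, twoside, leqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\def\rn{{\mathbb{R}^n}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\cs{{\mathcal S}}
\def\ls{\lesssim}
\def\wh{\widehat}
\def\F{{F^\alpha_{p,q}(\rn)}}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$ }
\vcenter{\hbox{$#2#3$ }}\kern-.6\wd0}}
\def\dashint{\Xint-}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large An Elementary Proof of the Littlewood-Paley Characterizations
of Triebel-Lizorkin Spaces via Averages on Balls
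\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 46E35; Secondary 42B25, 42B35.
\endgraf {\it Key words and phrases.} Triebel-Lizorkin space, ball average,
Lusin-area function, $g_\lambda^*$-function, Young inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad Let $\alpha\in(0,2)$, $p\in(1,\infty)$ and
$q\in[1,\infty]$, and let $B_tf(x)$ be the mean of $f$ on the ball $B(x,t)$.
This article gives one short proof of the theorems of Chang, Liu, Yang and Yuan
which describe $F^\alpha_{p,q}(\mathbb{R}^n)$ by the $g$-function, the Lusin-area
functions and the $g_\lambda^*$-function of $f-B_tf$. The proof starts from the
definition of the space, and its deepest ingredient is the scalar
Hardy-Littlewood maximal theorem. It needs no Fefferman-Stein inequality,
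Peetre maximal function, change of aperture theorem or other characterization of
the space. The area function built on $L^r$-means, $r\in[1,q]$, is shown to
characterize $F^\alpha_{p,q}(\mathbb{R}^n)$ if and only if $\alpha>n(1/p-1/r)$.
This covers a range left open by those authors, and shows that one of their
theorems needs this inequality as an additional hypothesis.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}
\hskip\parindent
Since the work of Haj{\l}asz \cite{h96}, descriptions of smoothness which use only
a distance and a measure have been basic to analysis on metric measure spaces.
Alabern et al. \cite{amv} found such a description of the Sobolev spaces on $\rn$
of every order in $(0,2)$. It is based on the quantities
$$B_tf(x):=\dashint_{B(x,t)}f(y)\,dy:=\frac1{|B(x,t)|}\int_{B(x,t)}f(y)\,dy
\quad\mathrm{and}\quad D_tf:=f-B_tf.$$
Yang et al. \cite{yyz} and Dai et al. \cite{dgyy} obtained $g$-function
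characterizations of this kind for Besov and Triebel-Lizorkin spaces. Chang et al.
\cite{clyy} then treated the Lusin-area functions and the $g^*_\lambda$-function of
$D_tf$ on $\F$, and Dai et al. \cite{dlyy} did so for Sobolev spaces, that is, for
$q=2$, in a range of parameters which is sharp up to an endpoint. Morrey and
weighted anisotropic versions appeared in \cite{zzyh} and \cite{lyy}, respectively.
Fan and Zhao \cite{fz} later gave a simple approach to square functions generated by
ball averages, spherical averages and Bochner-Riesz means.

Our aim is to derive the main theorems of \cite{clyy} directly from the definition
of $\F$, by an argument which treats all the functionals and all the parameters
together.

We begin with that definition, in the form used in \cite{clyy}. Let $\cs(\rn)$ be
the Schwartz class and $\cs'(\rn)$ the space of tempered distributions. We write
$\wh h(\xi):=\int_\rn h(x)e^{-ix\cdot\xi}\,dx$, $h_t:=t^{-n}h(\cdot/t)$ and
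$\|\cdot\|_p:=\|\cdot\|_{L^p(\rn)}$.

\begin{definition}\label{d1}
Fix $\varphi,\,\Phi\in\cs(\rn)$ such that $\wh\varphi$ is supported in
$\{1/2\le|\xi|\le2\}$ and has no zero in $\{3/5\le|\xi|\le5/3\}$, while $\wh\Phi$ is
supported in $\{|\xi|\le2\}$ and has no zero in $\{|\xi|\le5/3\}$. Put
$\varphi^{(0)}:=\Phi$, $\varphi^{(j)}:=\varphi_{2^{-j}}$ for $j\ge1$, and
$P_jf:=\varphi^{(j)}\ast f$. For $\alpha\in(0,\infty)$, $p\in(1,\infty)$ and
$q\in[1,\infty]$, the \emph{Triebel-Lizorkin space} $\F$ consists of those
$f\in\cs'(\rn)$ for which
$$\|f\|_\F:=\Bigg\|\Bigg[\sum_{j=0}^\infty2^{j\alpha q}|P_jf|^q\Bigg]^{1/q}\Bigg\|_p<\infty.$$
\end{definition}

For $r\in[1,\infty]$ and $\rho\in(0,\infty)$, let
$$A^r_\rho h(x):=\left[\dashint_{B(x,\rho)}|h(y)|^r\,dy\right]^{1/r}
\quad\mathrm{and}\quad A^r_0h(x):=|h(x)|.$$
Given $\alpha$ and $q$, the \emph{Lusin-area function} of aperture
$\beta\in[0,\infty)$ and, for $q<\infty$, the \emph{$g_\lambda^*$-function} of
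$f\in L^p(\rn)$ are
\begin{align*}
S_{r,\beta}f(x)&:=\left\{\int_0^1t^{-\alpha q}
\left[A^r_{\beta t}(D_tf)(x)\right]^q\,\frac{dt}t\right\}^{1/q},\\
G^*_\lambda f(x)&:=\left\{\int_0^1t^{-\alpha q}\int_\rn
\left(\frac t{t+|x-y|}\right)^{\lambda n}|D_tf(y)|^q\,\frac{dy\,dt}{t^{n+1}}\right\}^{1/q}.
\end{align*}
Thus $S_{1,0}f$ is the \emph{$g$-function} of $D_tf$. We prove the following
three theorems.

\begin{theorem}\label{t1}
Let $\alpha\in(0,2)$, $p\in(1,\infty)$, $q\in[1,\infty]$, $r\in[1,q]$ and
$\beta\in[0,\infty)$.

{\rm(i)} If $\alpha>n(1/p-1/r)$, then every $f\in\F$ belongs to $L^p(\rn)$, and
$$\|f\|_p+\|S_{r,\beta}f\|_p\le C\|f\|_\F.$$

{\rm(ii)} If $f$ and $S_{r,\beta}f$ belong to $L^p(\rn)$, then $f\in\F$ and
$$\|f\|_\F\le C\left(\|f\|_p+\|S_{r,\beta}f\|_p\right).$$
The constants $C$ do not depend on $f$.
\end{theorem}

\begin{theorem}\label{t2}
Let $\alpha\in(0,2)$, $p,\,\lambda\in(1,\infty)$ and $q\in[1,\infty)$.

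{\rm(i)} If $\alpha>n(1/p-1/q)$ and $\lambda>q/p$, then
$\|f\|_p+\|G^*_\lambda f\|_p\le C\|f\|_\F$ for every $f\in\F$.

{\rm(ii)} If $f$ and $G^*_\lambda f$ belong to $L^p(\rn)$, then $f\in\F$ and
$\|f\|_\F\le C(\|f\|_p+\|G^*_\lambda f\|_p)$.

\noindent The constants $C$ do not depend on $f$.
\end{theorem}

The lower bounds on $\alpha$ cannot be relaxed, even to equalities.

\begin{theorem}\label{t3}
Let $1<p<r\le q\le\infty$, $\alpha\in(0,2)$ and $\alpha\le n(1/p-1/r)$. Then there
is an $f\in\F$ with $S_{r,1}f\notin L^p(\rn)$. If $q<\infty$, then also
$G^*_\lambda f\notin L^p(\rn)$ for every $\lambda\in(1,\infty)$.
\end{theorem}

\begin{remark}\label{r1}
We refer throughout to the arXiv versions of \cite{clyy,dlyy}.

(i) Theorem \ref{t1} contains \cite[Theorem 1.3]{clyy} (take $r=1$, $\beta=0$) and
\cite[Theorem 1.6]{clyy} (take $r=q$, $\beta=1$), and Theorem \ref{t2} contains
\cite[Theorem 1.8]{clyy}. Those theorems assume $q>1$. For $p<q$, the upper
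estimates in the last two also assume $\alpha<1$. In \cite[Remark 1.9]{clyy} it is
asked whether $\alpha\in[1,2)$ is allowed, and $n(1/p-1/q)$ is suggested as the
right lower bound. Theorems \ref{t1} through \ref{t3} confirm both points. For $q=2$
this is \cite[Theorem 1.2]{dlyy}, except that the failure at the endpoint is left
open there.

(ii) In \cite[Theorem 1.5]{clyy}, both parts of Theorem \ref{t1} are asserted for
$\beta=1$ and all $r\in[1,q)$, without the condition $\alpha>n(1/p-1/r)$. By
Theorem \ref{t3}, \emph{that assertion is false whenever this condition fails}, for
instance when $n=1$, $p=2$, $r=4$, $q=5$ and $\alpha=1/8$. The proof in \cite{clyy}
applies the Fefferman-Stein inequality with the exponents $p/r$ and $q/r$, which
requires $r<p$. In that case our condition holds automatically. Theorem \ref{t1}
proves each implication of \cite[Theorem 1.5]{clyy} for all the parameters for which
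it is true, including those with $r\ge p$.
\end{remark}

Theorems \ref{t1} through \ref{t3} are proved in Section \ref{s2}. The argument of
\cite{clyy} rests on four substantial results: the Fefferman-Stein inequality
\cite{fs71}, the continuous and the area function characterizations of $\F$ from
\cite{u12}, the characterization by first order differences from \cite{t92}, and a
change of aperture theorem proved by estimating distribution functions. The argument
of \cite{dlyy} reaches $\alpha\in[1,2)$ for $q=2$ through vector-valued
Calder\'on-Zygmund theory and interpolation. We use none of these. Instead of passing
to maximal functions, we dominate every kernel by dilates of one positive function
$\omega$ and keep the convolutions. They are linear and self-adjoint, so that duality
reduces their vector-valued bounds to the scalar maximal theorem (Lemma \ref{l1}).
The Young inequality then controls their $L^r$-means on balls of every radius
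(Lemma \ref{l2}). This one estimate accounts for the condition on $\alpha$, the
dependence on the aperture and the condition on $\lambda$.

The individual devices are known. The duality in Lemma \ref{l1} is classical; see
\cite{fs71,dr86}, and also \cite[Lemma 2.1(iii)]{clyy}. Lemma \ref{l2} localizes the
usual proof of the Nikol'skii inequality; in the theory of means of differences
\cite{se89,t92}, Peetre maximal functions serve a similar purpose. The use of the
Taylor formula in Lemma \ref{l3}(i) is as in \cite{amv}, and the division by the
symbol in Lemma \ref{l3}(ii) is taken from \cite{dgyy,clyy}. Terms are grouped
according to the product of frequency and radius, as in \cite{dlyy}, and
Theorem \ref{t3} comes from the standard test on a concentrated bump. Our
contribution is the combination of these devices which makes the heavier results
unnecessary. We have not examined the proofs in \cite{fz,lyy,zzyh}, and claim no
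priority for parameter ranges which those papers may cover.

Section \ref{s3} records what the same proof gives for higher order averages and for
pointwise inequalities.

As for notation, $A\ls B$ means $A\le CB$, where $C$ may depend on $n$, the
exponents and the fixed Schwartz functions, and $A\sim B$ means $A\ls B\ls A$. An
infinite exponent calls for the (essential) supremum, $p'$ is the exponent conjugate
to $p$, and $\chi_E$ is the indicator of $E$. By $M$ we denote the Hardy-Littlewood
maximal operator, which is bounded on $L^u(\rn)$ for $u\in(1,\infty]$
(see \cite[Chapter I]{s70}).

\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s2}
\hskip\parindent
We need three short lemmas. Let $\omega(x):=c_n(1+|x|)^{-n-1}$, with $c_n$ chosen so
that $\int_\rn\omega=1$. Since
$\chi_{B(0,1)}\ls\omega\ls\sum_{i\ge0}2^{-i(n+1)}\chi_{B(0,2^i)}$, we have
\begin{equation}\label{e1}
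B_t|h|\ls\omega_t\ast|h|\ls Mh,\qquad t\in(0,\infty).
\end{equation}
For a measurable $F:\rn\times(0,1)\to[0,\infty]$, put
$$\|F\|_{p,q}:=\left\|\left[\int_0^1F(\cdot,t)^q\,\frac{dt}t\right]^{1/q}\right\|_p.$$
The H\"older inequality and its converse (see \cite{bp61}) state that, for
$p,\,q\in[1,\infty]$, this is the supremum of $\iint FH\,\frac{dt}t\,dx$ over all
$H\ge0$ with $\|H\|_{p',q'}\le1$.

By a \emph{scale} we mean a measurable function $\delta:(0,1)\to(0,\infty)$. For
scales $\delta$ and $\rho$, the functions $\omega_\delta\ast F$ and $A^r_\rho F$ are
obtained by applying $\omega_{\delta(t)}\ast{}$ and $A^r_{\rho(t)}$, respectively, to
$F(\cdot,t)$ for each $t$.

\begin{lemma}\label{l1}
Let $p\in(1,\infty)$ and $q\in[1,\infty]$. Then
$\|\omega_\delta\ast F\|_{p,q}\ls\|F\|_{p,q}$, uniformly in $F\ge0$ and in the scale
$\delta$.
\end{lemma}

\begin{proof}
Suppose that $q\le p$, and let $h\ge0$ satisfy $\|h\|_{(p/q)'}\le1$. The Jensen
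inequality gives $(\omega_\delta\ast F)^q\le\omega_\delta\ast F^q$. As $\omega$ is
even and $(p/q)'\in(1,\infty]$, it follows from \eqref{e1} that
$$\int_\rn\int_0^1(\omega_\delta\ast F)^q\,h\,\frac{dt}t\,dx
\le\int_\rn\int_0^1F^q\,(\omega_{\delta(t)}\ast h)\,\frac{dt}t\,dx
\ls\|F\|_{p,q}^q\|Mh\|_{(p/q)'}\ls\|F\|_{p,q}^q.$$
Taking the supremum over $h$ settles this case. If $q>p$, then $q'<p'$, and the
first case shows that, for $H\ge0$,
$$\int_\rn\int_0^1(\omega_\delta\ast F)H\,\frac{dt}t\,dx
=\int_\rn\int_0^1F(\omega_\delta\ast H)\,\frac{dt}t\,dx\ls\|F\|_{p,q}\|H\|_{p',q'}.$$
Now take the supremum over $H$ with $\|H\|_{p',q'}\le1$.
\end{proof}

\begin{lemma}\label{l2}
Let $1\le s\le r\le q\le\infty$, $s<p<\infty$ and $\sigma:=n(1/s-1/r)$. If
$\kappa\in(0,\infty)$ and the scales $\rho$, $\delta$ satisfy $\rho\le\kappa\delta$,
then
$$\left\|A^r_\rho(\omega_\delta\ast F)\right\|_{p,q}\ls(1+\kappa)^\sigma\|F\|_{p,q},$$
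uniformly in $F\ge0$, $\kappa$, $\rho$ and $\delta$. The same holds for $\rho\equiv0$
and $\kappa=0$.
\end{lemma}

\begin{proof}
The last assertion is Lemma \ref{l1}. For the first, fix $(x,t)$, write $\rho$,
$\delta$ for $\rho(t)$, $\delta(t)$, and split $F(\cdot,t)=g+h$ with
$g:=F(\cdot,t)\chi_{B(x,2\rho)}$. If $y\in B(x,\rho)$ and $z\notin B(x,2\rho)$, then
$|y-z|\ge|x-z|/2$, so that $\omega_\delta(y-z)\ls\omega_\delta(x-z)$. Hence
$$A^r_\rho(\omega_\delta\ast h)(x)\ls(\omega_\delta\ast F)(x,t).$$
Define $u\in[1,\infty]$ by $1/u=1-1/s+1/r$. Then
$\|\omega_\delta\|_u=\delta^{-\sigma}\|\omega\|_u$, and the Young inequality and
\eqref{e1} give
$$A^r_\rho(\omega_\delta\ast g)(x)\ls\rho^{-n/r}\|\omega_\delta\|_u\|g\|_s
\ls\left(\frac\rho\delta\right)^\sigma\left[(\omega_{2\rho}\ast F^s)(x,t)\right]^{1/s}.$$
Adding the two estimates, we obtain
$$\left\|A^r_\rho(\omega_\delta\ast F)\right\|_{p,q}\ls\|\omega_\delta\ast F\|_{p,q}
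+\kappa^\sigma\|\omega_{2\rho}\ast F^s\|_{p/s,\,q/s}^{1/s}.$$
Lemma \ref{l1} applies to both terms, because $p/s>1$ and $q/s\ge1$.
\end{proof}

The next lemma contains the two estimates on $D_t$ that we need.

\begin{lemma}\label{l3}
The following hold uniformly in the numbers $t,\,\delta\in(0,\infty)$.

{\rm(i)} For each fixed $\psi\in\cs(\rn)$,
$|D_t\psi_\delta|\ls\min\{1,(t/\delta)^2\}\,(\omega_\delta+\omega_t)$.

{\rm(ii)} If $\varphi$ is as in Definition \ref{d1}, $\delta\le t\le2\delta$ and
$f\in L^p(\rn)$, then $|\varphi_\delta\ast f|\ls\omega_t\ast|D_tf|$.
\end{lemma}

\begin{proof}
(i) Let $t\le\delta$. The linear term in the Taylor expansion of $\psi_\delta$ at $x$
has mean zero on $B(x,t)$, and so
$$|D_t\psi_\delta(x)|\ls t^2\sup_{B(x,t)}|\nabla^2\psi_\delta|
\ls(t/\delta)^2\omega_\delta(x).$$
Let $t>\delta$. Clearly $|\psi_\delta|\ls\omega_\delta$. Moreover,
$|B_t\psi_\delta(x)|\ls t^{-n}\|\psi\|_1$ if $|x|\le2t$, while
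$|B_t\psi_\delta(x)|\le\sup_{|y|\ge|x|/2}|\psi_\delta(y)|\ls\delta|x|^{-n-1}$ if
$|x|>2t$. In both cases $|B_t\psi_\delta(x)|\ls\omega_t(x)$.

(ii) The operator $D_t$ has the symbol $a(t\xi)$, where
$$a(\xi):=\dashint_{B(0,1)}[1-\cos(z\cdot\xi)]\,dz$$
is smooth, and positive for $\xi\ne0$. Put $\tau:=t/\delta\in[1,2]$ and
$\wh\eta(\xi):=\wh\varphi(\xi)/a(\tau\xi)$. This function is supported in
$\{1/2\le|\xi|\le2\}$, and each of its derivatives is bounded uniformly in $\tau$.
Integration by parts gives $|\eta|\ls\omega$, whence
$|\eta_\delta|\ls\omega_\delta\sim\omega_t$. Finally,
$\varphi_\delta=D_t\eta_\delta$, so that $\varphi_\delta\ast f=\eta_\delta\ast D_tf$.
\end{proof}

We can now prove the first theorem.

\begin{proof}[Proof of Theorem \ref{t1}]
For $t\in(0,1)$, let $k(t)\ge1$ be the integer with $2^{-k(t)}\le t<2^{1-k(t)}$. Each
positive integer is the value of $k$ on a set of $\frac{dt}t$-measure $\log2$.

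We start with (ii), where the constants may depend on $\beta$. For $\beta>0$ we have
$\omega_t\le(1+\beta)^{n+1}B_{\beta t}\omega_t$, and therefore
$$\omega_t\ast|h|\ls\omega_t\ast B_{\beta t}|h|\le\omega_t\ast A^r_{\beta t}h.$$
For $\beta=0$ the two outer terms are equal. Thus Lemma \ref{l3}(ii) yields
$$2^{k(t)\alpha}|P_{k(t)}f|\ls\omega_t\ast\left[t^{-\alpha}A^r_{\beta t}(D_tf)\right].$$
Taking $\|\cdot\|_{p,q}$ and using Lemma \ref{l1}, we bound the part $j\ge1$ of
$\|f\|_\F$ by a multiple of $\|S_{r,\beta}f\|_p$. Since $\|P_0f\|_p\ls\|f\|_p$, this
proves (ii).

For (i), we first recall the discrete reproducing formula. The function
$W:=\sum_{j\ge0}|\wh{\varphi^{(j)}}|^2$ is smooth and positive. Let $\psi^{(j)}$ have
the Fourier transform $\overline{\wh{\varphi^{(j)}}}/W$. For $|\xi|\ge2$, $W(\xi)$
equals $\sum_{i\in\zz}|\wh\varphi(2^{-i}\xi)|^2$, which is invariant under
$\xi\mapsto2\xi$. Hence $\psi^{(j)}=\psi_{2^{-j}}$, where $\psi$ is one of three fixed
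Schwartz functions, according as $j=0$, $j=1$ or $j\ge2$. For $J\ge1$, the sum
$\sum_{j\le J}\wh{\psi^{(j)}}\wh{\varphi^{(j)}}$ is therefore of the form
$\Theta(2^{-J}\cdot)$, with a fixed $\Theta\in C_c^\infty(\rn)$ equal to $1$ near the
origin. Thus
\begin{equation}\label{e2}
f=\sum_{j=0}^\infty\psi^{(j)}\ast P_jf\quad\mathrm{in}\ \cs'(\rn).
\end{equation}
Let $f\in\F$. Since $\|\psi^{(j)}\ast P_jf\|_p\ls2^{-j\alpha}\|f\|_\F$, the series
converges absolutely in $L^p(\rn)$ and almost everywhere, and $\|f\|_p\ls\|f\|_\F$.

Set $P_j:=0$ for $j<0$. For $m\in\zz$, let
$$\delta_m(t):=2^{-k(t)-m}\quad\mathrm{and}\quad F_m(x,t):=t^{-\alpha}|P_{k(t)+m}f(x)|.$$
Then $2^m\le t/\delta_m(t)<2^{m+1}$ and, by Definition \ref{d1},
\begin{equation}\label{e3}
\|F_m\|_{p,q}\le2^{-m\alpha}\|f\|_\F.
\end{equation}
Apply $D_t$ to \eqref{e2} and write $j=k(t)+m$. By Lemma \ref{l3}(i), almost
everywhere,
\begin{equation}\label{e4}
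t^{-\alpha}|D_tf|\ls\sum_{m\in\zz}\min\{1,4^m\}
\left[\omega_{\delta_m(t)}+\omega_t\right]\ast F_m(\cdot,t).
\end{equation}

Now let $s$ be any exponent such that
\begin{equation}\label{e5}
1\le s\le r,\qquad s<p\qquad\mathrm{and}\qquad\sigma:=n(1/s-1/r)<\alpha.
\end{equation}
If $r<p$, then $s=r$ will do. If $r\ge p$, then every $s$ slightly smaller than $p$
will do, because $\alpha>n(1/p-1/r)$. We apply $A^r_{\beta t}$ and then
$\|\cdot\|_{p,q}$ to \eqref{e4}, using the Minkowski inequality. Lemma \ref{l2}, with
$\rho(t)=\beta t$ and $\kappa=\beta\max\{1,2^{m+1}\}$, covers both convolutions in the
$m$-th term. Together with \eqref{e3}, it gives
\begin{align}\label{e6}
\|S_{r,\beta}f\|_p&\ls(1+\beta)^\sigma\left[\sum_{m<0}2^{m(2-\alpha)}
+\sum_{m\ge0}2^{m(\sigma-\alpha)}\right]\|f\|_\F\\
&\ls(1+\beta)^\sigma\|f\|_\F,\nonumber
\end{align}
since $\sigma<\alpha<2$. The constants in \eqref{e6} do not depend on $\beta$. This
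proves (i).
\end{proof}

The second theorem follows by summing \eqref{e6} over dyadic apertures.

\begin{proof}[Proof of Theorem \ref{t2}]
Since $t/(t+|x-y|)\ge1/2$ for $y\in B(x,t)$, we have $S_{q,1}f\ls G^*_\lambda f$. So
(ii) follows from Theorem \ref{t1}(ii).

For (i), take $r=q$ and choose $s$ as in \eqref{e5} with, in addition, $\lambda>q/s$.
This is possible: take $s=q$ if $q<p$, and $s$ close enough to $p$ otherwise. From
$$\left(\frac t{t+|x-y|}\right)^{\lambda n}\ls
\sum_{i=0}^\infty2^{-i\lambda n}\chi_{B(x,2^it)}(y)$$
and $\ell^1\subset\ell^q$, we get
$G^*_\lambda f\ls\sum_{i\ge0}2^{-in(\lambda-1)/q}S_{q,2^i}f$. Hence, by \eqref{e6},
$$\|G^*_\lambda f\|_p\ls\sum_{i=0}^\infty2^{in(1/s-\lambda/q)}\|f\|_\F\ls\|f\|_\F.$$
The bound for $\|f\|_p$ is part of Theorem \ref{t1}(i).
\end{proof}

It remains to construct the counterexample.

\begin{proof}[Proof of Theorem \ref{t3}]
Fix $b\in C_c^\infty(B(0,1))$ with $0\le b\le1$ and $b=1$ on $B(0,1/2)$. For
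$\delta\in(0,1/4)$, let $v^\delta:=\delta^{\alpha-n/p}b(\cdot/\delta)$. As
$\wh\varphi$ vanishes near the origin, $\varphi$ is the Laplacian of a Schwartz
function. Therefore, for $j\ge1$,
$$\|P_jv^\delta\|_p\ls\min\left\{\|v^\delta\|_p,\,4^{-j}\|\Delta v^\delta\|_p\right\}
\ls\delta^\alpha\min\left\{1,(2^j\delta)^{-2}\right\},$$
and also $\|P_0v^\delta\|_p\ls\delta^\alpha$. Since $0<\alpha<2$, we obtain,
uniformly in $\delta$,
\begin{equation}\label{e7}
\|v^\delta\|_\F\le\sum_{j=0}^\infty2^{j\alpha}\|P_jv^\delta\|_p\ls1.
\end{equation}

Let $\delta<|x|<1/4$ and $2|x|<t<4|x|$. Then
$B_tv^\delta\le\delta^{\alpha-n/p}(\delta/t)^n\le\delta^{\alpha-n/p}/2$. Hence
$D_tv^\delta\ge\delta^{\alpha-n/p}/2$ on the ball $B(0,\delta/2)$, which lies in
$B(x,t)$. As $\alpha+n/r\le n/p$ and $\delta<t$, it follows that
$$t^{-\alpha}A^r_t(D_tv^\delta)(x)\gtrsim\delta^{-n/p}(\delta/t)^{\alpha+n/r}\ge t^{-n/p}.$$
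Thus $S_{r,1}v^\delta(x)\gtrsim|x|^{-n/p}$ for these $x$, and
\begin{equation}\label{e8}
\int_{B(0,1)}\left[S_{r,1}v^\delta(x)\right]^p\,dx\gtrsim\log\frac1{4\delta}.
\end{equation}

Put $\varepsilon_i:=\frac14\exp(-i^{3p})$, $x_i:=(5i,0,\ldots,0)$ and
$f:=\sum_{i\ge1}i^{-2}v^{\varepsilon_i}(\cdot-x_i)$. The series converges in
$L^p(\rn)$, and $f\in\F$ by \eqref{e7} and the Minkowski inequality. On $B(x_i,1)$,
the function $S_{r,1}f$ depends only on the values of $f$ in $B(x_i,3)$, where all
the summands but the $i$-th vanish. So \eqref{e8} gives $\|S_{r,1}f\|_p\gtrsim i$ for
every $i$, that is, $S_{r,1}f\notin L^p(\rn)$. The last assertion follows from
$S_{r,1}f\le S_{q,1}f\ls G^*_\lambda f$.
\end{proof}

\section{Further Remarks}\label{s3}
\hskip\parindent
We close with two by-products of the proof.

\subsection{Higher Order Averages}\label{s3.1}
\hskip\parindent
For a positive integer $\ell$, the higher order average used in \cite{dgyy,clyy} is
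$$B_{\ell,t}f:=-2\binom{2\ell}{\ell}^{-1}\sum_{i=1}^\ell(-1)^i\binom{2\ell}{\ell-i}B_{it}f.$$
The next result includes the upper estimates for $S_{q,1}$ and $G^*_\lambda$, which
are not part of \cite[Theorem 3.1]{clyy}.

\begin{theorem}\label{t4}
Theorems \ref{t1} and \ref{t2} hold with $f-B_{\ell,t}f$ in place of $D_tf$ and with
$\alpha\in(0,2\ell)$ in place of $\alpha\in(0,2)$.
\end{theorem}

\begin{proof}
By the symmetry of the ball,
$$f(x)-B_{\ell,t}f(x)=\binom{2\ell}{\ell}^{-1}\dashint_{B(0,1)}
\sum_{i=-\ell}^\ell(-1)^i\binom{2\ell}{\ell-i}f(x+itz)\,dz.$$
Up to sign, the sum is the central difference of order $2\ell$ with step $tz$. For
$f=\psi_\delta$ and $t\le\delta$, its modulus is therefore
$\ls t^{2\ell}\sup_{B(x,\ell t)}|\nabla^{2\ell}\psi_\delta|
\ls(t/\delta)^{2\ell}\omega_\delta(x)$. For $t>\delta$ and $1\le i\le\ell$, we have
already seen that $|B_{it}\psi_\delta|\ls\omega_{it}\sim\omega_t$. So
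Lemma \ref{l3}(i) holds with the exponent $2\ell$. Lemma \ref{l3}(ii) holds as well,
since $a$ is replaced by
$$\binom{2\ell}{\ell}^{-1}\dashint_{B(0,1)}[2-2\cos(z\cdot\xi)]^\ell\,dz,$$
which is again smooth, and positive for $\xi\neq0$. In the proofs of the two theorems,
$4^m$ in \eqref{e4} becomes $4^{\ell m}$ and the first series in \eqref{e6} becomes
$\sum_{m<0}2^{m(2\ell-\alpha)}$. Nothing else changes.
\end{proof}

\subsection{Pointwise Characterizations}\label{s3.2}
\hskip\parindent
For $q=\infty$, Theorem \ref{t1} can be read as a pointwise inequality of
Haj{\l}asz type.

\begin{theorem}\label{t5}
Let $p\in(1,\infty)$, $r\in[1,\infty]$, $\beta\in[0,\infty)$ and $\alpha\in(0,2)$ with
$\alpha>n(1/p-1/r)$. A function $f\in L^p(\rn)$ belongs to $F^\alpha_{p,\infty}(\rn)$
if and only if there is a non-negative $g\in L^p(\rn)$ such that, for every
$t\in(0,1)$,
$$A^r_{\beta t}(f-B_tf)\le t^\alpha g\quad\mbox{almost everywhere}.$$
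Moreover, $\|f\|_p+\inf_g\|g\|_p$ is equivalent to $\|f\|_{F^\alpha_{p,\infty}(\rn)}$.
\end{theorem}

\begin{proof}
Let $q=\infty$. By the Fubini theorem, any such $g$ satisfies $S_{r,\beta}f\le g$
almost everywhere. On the other hand, $B_tf(y)$ is continuous in $t$, so
$t\mapsto A^r_{\beta t}(D_tf)(x)$ is lower semicontinuous. This is clear for
$\beta=0$; for $\beta>0$ it follows from the Fatou lemma if $r<\infty$, and by taking
the supremum over finite $r$ otherwise. The essential supremum over $t$ which defines
$S_{r,\beta}f(x)$ is thus a supremum, and $g:=S_{r,\beta}f$ satisfies the required
inequality. Now apply Theorem \ref{t1}.
\end{proof}

The choice $r=1$, $\beta=0$ gives the equivalence of (i) and (ii) in
\cite[Theorem 1.10]{clyy}. The choice $r=\infty$, $\beta>0$ gives the equivalence of
(i) and (iii) there, with the range $\alpha\in(n/p,1)$ enlarged to $\alpha\in(n/p,2)$.

\begin{thebibliography}{99}

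\bibitem{amv} R. Alabern, J. Mateu and J. Verdera, A new characterization of Sobolev
spaces on $\rn$, Math. Ann. 354 (2012), 589--626.

\bibitem{bp61} A. Benedek and R. Panzone, The space $L^p$, with mixed norm, Duke
Math. J. 28 (1961), 301--324.

\bibitem{clyy} D.-C. Chang, J. Liu, D. Yang and W. Yuan, Littlewood-Paley
characterizations of Haj{\l}asz-Sobolev and Triebel-Lizorkin spaces via averages on
balls, arXiv:1601.03467.

\bibitem{dgyy} F. Dai, A. Gogatishvili, D. Yang and W. Yuan, Characterizations of
Besov and Triebel-Lizorkin spaces via averages on balls, arXiv:1507.08004.

\bibitem{dlyy} F. Dai, J. Liu, D. Yang and W. Yuan, Littlewood-Paley
characterizations of fractional Sobolev spaces via averages on balls,
arXiv:1511.07598.

\bibitem{dr86} J. Duoandikoetxea and J. L. Rubio de Francia, Maximal and singular
integral operators via Fourier transform estimates, Invent. Math. 84 (1986),
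541--561.

\bibitem{fz} D. Fan and F. Zhao, Littlewood-Paley functions and Triebel-Lizorkin
spaces, Besov spaces, Anal. Theory Appl. 37 (2021), 267--288.

\bibitem{fs71} C. Fefferman and E. M. Stein, Some maximal inequalities, Amer. J.
Math. 93 (1971), 107--115.

\bibitem{h96} P. Haj{\l}asz, Sobolev spaces on an arbitrary metric space, Potential
Anal. 5 (1996), 403--415.

\bibitem{lyy} J. Liu, D. Yang and W. Yuan, Littlewood-Paley characterizations of
weighted anisotropic Triebel-Lizorkin spaces via averages on balls I, Z. Anal.
Anwend. 38 (2019), 397--418; II, ibid. 39 (2020), 1--26.

\bibitem{se89} A. Seeger, A note on Triebel-Lizorkin spaces, in: Approximation and
Function Spaces, Banach Center Publ. 22 (1989), 391--400.

\bibitem{s70} E. M. Stein, Singular Integrals and Differentiability Properties of
Functions, Princeton University Press, Princeton, 1970.

\bibitem{t92} H. Triebel, Theory of Function Spaces II, Birkh\"auser, Basel, 1992.

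\bibitem{u12} T. Ullrich, Continuous characterizations of Besov-Lizorkin-Triebel
spaces and new interpretations as coorbits, J. Funct. Spaces Appl. 2012, Art. ID
163213.

\bibitem{yyz} D. Yang, W. Yuan and Y. Zhou, A new characterization of
Triebel-Lizorkin spaces on $\rn$, Publ. Mat. 57 (2013), 57--82.

\bibitem{zzyh} J. Zhang, C. Zhuo, D. Yang and Z. He, Littlewood-Paley
characterizations of Triebel-Lizorkin-Morrey spaces via ball averages, Nonlinear
Anal. 150 (2017), 76--103.

\end{thebibliography}

\end{document}
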